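\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\newlist{parts}{enumerate}{1}
\setlist[parts]{label=(\alph*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\tp}{\operatorname{tp}}

\begin{document}
\title{A short proof that the Borel monadic theory of order is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Manthe's theorem that the Borel monadic theory of $(\R,\le)$ is decidable and that the Boolean combinations of $F_\sigma$ sets are elementary among the Borel sets. Every formula is effectively equivalent to one that guesses finitely many $F_\sigma$ sets and then checks its free variables point by point. The proof uses Baire category and a back-and-forth construction, but no determinacy. The extension to larger determined classes is deduced from the Borel case.
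\end{abstract}

\section{Introduction}
Rabin's decision procedure for S2S, the monadic theory of the binary tree, also decides the monadic theory of $(\R,\le)$ when set variables range over $F_\sigma$ sets \cite[Theorem 2.9]{Rab69}. When they range over all sets, the theory is undecidable \cite{She75,GS82}. Shelah conjectured that the Borel sets fall on the decidable side \cite[Conjecture 7B]{She75}, and Manthe proved this \cite{Man24}. We give a new proof.

\begin{theorem}[Manthe]\label{borel}
It is decidable whether a monadic sentence holds in $(\R,\le)$ when set variables range over Borel sets. Moreover, the inclusion of the Boolean algebra generated by the $F_\sigma$ sets into the Borel sets is elementary.
\end{theorem}

The original proof computes the theory. It reduces to uniform tuples by Shelah's effective composition method and Ramsey theory. It then determines which ``coarse types'' are satisfiable, using a calculus of uniform sums, and finds their possible refinements, using generalized Wadge games. We avoid all three computations. Instead, we translate each formula into the $F_\sigma$ theory and leave the computing to Rabin's algorithm. Apart from Rabin's results, which the original proof does not need, we quote only textbook facts.

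Call a Boolean algebra $\mc B\subseteq2^\R$ \textbf{determined} if a game with finitely many options per move is determined whenever its payoff set is a Boolean combination of $F_\sigma$ sets and of preimages of members of $\mc B$ under continuous maps to $[-\infty,\infty]$. Call $\mc B$ \textbf{admissible} if it contains the $F_\sigma$ sets and either consists of Borel sets or is determined. Theorem~\ref{borel} is a special case of the next result.

\begin{theorem}[ZF+DC]\label{main}
Let $\mc B\subseteq\mc C$ be admissible Boolean algebras.
\begin{parts}
\item The monadic theory of $(\R,\le)$ with set variables ranging over $\mc B$ is decidable.
\item The inclusion of $\mc B$ into $\mc C$ is elementary.
\end{parts}
\end{theorem}

Several ingredients come from earlier work. Our shapes are Manthe's coarse types \cite[Section 5.2]{Man24} with an added covering condition, and we adopt his treatment of jumps. Lemma~\ref{baf} is a version for relations of his uniqueness argument for iso-uniform sums \cite[Section 3.2]{Man24}. Lemma~\ref{cover} and the idea of its proof are due to Solecki \cite{Sol94}. The passage from intervals to the whole line follows \cite[Theorem 5.4]{She75}, and the game in Section~\ref{secdet} is that of \cite{GH82}. What is new is the use of the covering condition, through Lemma~\ref{enclose} and Proposition~\ref{transfer}, and the reduction of the determined case to the Borel case.

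Our normal form is an analogue for the line of the tree automata of Boja\'nczyk, Casares, Manthe and Parys \cite{BCMP26}. They reduce Shelah's stronger conjecture about $2^{\le\omega}$ to a conjecture on finite-memory strategies, which would allow their automata to be complemented. We complement by means of order isomorphisms, so our argument does not apply to the tree. They also report an announcement by D\v{z}amonja of both of Shelah's conjectures, which they could not confirm. We have not examined that work.

Section~\ref{secpre} fixes notation, and Section~\ref{seccon} contains two topological constructions. Section~\ref{secshape} studies shapes, and Section~\ref{sectest} proves Theorem~\ref{main}.

\subsection{Proof outline}
A tuple of sets amounts to a labeling $P\colon\R\to I$ with $I$ finite. A box prescribes a set of permitted labels at each real. We translate every formula into a test, that is, a condition of the form
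\[\text{there are $F_\sigma$ sets $F_1,\dots,F_r$ that satisfy $\psi$ in the $F_\sigma$ theory and define a box containing $P$.}\]
The translation does not depend on the algebra, which gives elementarity. It turns sentences into sentences of the $F_\sigma$ theory, which gives decidability. Conjunction and existential quantification are easy. For negation, it suffices to enclose every rejected Borel labeling in a box of rejected labelings that is built from a bounded number of $F_\sigma$ sets.

The $n$-shape of a labeling records its comeager label, the labels that occur, and the $(n-1)$-shapes of its Cantor subsets. We prove three statements about shapes.
\begin{itemize}
\item Every Borel labeling has an $n$-shape on some interval (Lemma~\ref{exist}).
\item A labeling with an $n$-shape lies in a box of bounded complexity all of whose members have that shape (Lemma~\ref{enclose}).
\item If two labelings have the same $n$-shape, then a box that contains the first and is simple compared with $n$ can be moved by an order isomorphism so as to contain the second (Proposition~\ref{transfer}).
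\end{itemize}
As $\psi$ is invariant under isomorphisms, this gives the required box on some interval. Applying the same statements to the closed set where no such box has been found, we see that this set is empty.

Under determinacy, the rejection of a labeling is witnessed by a strategy. The strategy only forbids each label on an analytic set, and by the separation theorem some Borel labeling obeys the same prohibitions. Hence tests that are complementary on Borel labelings stay complementary.

\subsection{Consequences}
Theorem~\ref{main} corresponds to \cite[Theorem 1.2]{Man24}, which concerns ``sufficiently stable'' algebras whose members are determined. There are two differences. First, we replace stability by the requirement that the algebras contain the $F_\sigma$ sets. Thus, for example, \emph{every} Boolean algebra between the $F_\sigma$ sets and the Borel sets is elementary in the latter.

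Second, we spell out which games are assumed to be determined. In \cite[Section 6.2]{Man24} the hypothesis is applied to payoff sets built from $F_\sigma$ sets and continuous preimages of members, so we read it as covering such sets, and we claim nothing under a narrower reading. The distinction disappears for algebras closed under continuous preimages, which include all the examples in \cite[Section 1.2]{Man24}. In particular, we recover the following results.

\begin{corollary}[ZF+DC]
Under projective determinacy, Theorem~\ref{borel} holds with the projective sets in place of the Borel sets. Under the axiom of determinacy, it holds with all sets in their place.
\end{corollary}

\section{Notation and prerequisites}\label{secpre}
We work in ZF+DC. A \textbf{labeling} of $X$ is a map $P\colon X\to I$ to a finite set. It is Borel if its fibers are. A tuple $F=(F_1,\dots,F_r)$ of subsets is identified with the labeling $x\mapsto F(x)\in\{0,1\}^r$ that records membership. A \textbf{box} is a map $L\colon X\to2^I$. We write $P\in L$, and call $P$ a \textbf{member} of $L$, if $P(x)\in L(x)$ for all $x$.

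\subsection{Descriptive set theory}
The following facts can be found in \cite{Kec95}. Part (c) is needed only in Section~\ref{secdet}.
\begin{fact}\label{dst}
In Polish spaces, the following hold.
\begin{parts}
\item Continuous images of Borel sets are analytic, and so are finite unions of analytic sets.
\item A nonmeager analytic set is comeager in some nonempty open set. A nonmeager $F_\sigma$ set has nonempty interior.
\item If finitely many analytic sets have empty intersection, then they have Borel supersets with empty intersection.
\end{parts}
\end{fact}

A set has \textbf{complexity} at most $m$ if it is a union of $m$ sets $F\setminus F'$ with $F,F'$ both $F_\sigma$. A box $L$ has complexity at most $m$ if $\{x\mid i\in L(x)\}$ does for every label $i$.

\begin{fact}\label{compl}
\begin{parts}
\item The intersection of sets of complexity at most $m$ and $m'$ has complexity at most $mm'$.
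\item Changing a set at countably many points raises its complexity by at most $1$.
\item Let $D_0,D_1,\dots$ be disjoint $F_\sigma$ sets. If each $B_j\subseteq D_j$ has complexity at most $m$, then so does $\bigcup_jB_j$.
\end{parts}
\end{fact}
\begin{proof}
Part (a) follows from distributivity, and (b) holds since countable sets are $F_\sigma$. For (c), intersect the $F_\sigma$ sets that describe $B_j$ with $D_j$ and take unions term by term.
\end{proof}

\subsection{Order theory}
A \textbf{line} is a total order isomorphic to $\R$. \textbf{Intervals} are nonempty and open, and may be unbounded. Increasing maps are strictly increasing. The \textbf{gaps} of a closed subset of a line are the components of its complement. A \textbf{jump} of a set is a pair $a<b$ of its elements with no element in between.

A closed subset of a line carries its order topology, and its gaps are determined by its jumps and its extreme points. This gives the next fact.
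\begin{fact}\label{gaps}
An increasing bijection $g$ between closed subsets of two lines is a homeomorphism. It induces a bijection $V\mapsto V^g$ between their gaps such that $x$ lies below $V$ if and only if $g(x)$ lies below $V^g$.
\end{fact}

\begin{definition}
A \textbf{piece} of a line is a nonempty set that is closed in its convex hull and has no isolated points, no least element and no greatest element. Let $C$ be a piece or a closed set without isolated points, and let $U$ be an interval meeting $C$. Removing the least and the greatest element of $C\cap U$, where they exist, leaves a piece, called a \textbf{portion} of $C$.
\end{definition}

The jumps of a piece $D$ are pairwise disjoint and countable in number. Let $\pi\colon D\to\hat D$ be the quotient map that identifies the two ends of each jump. We call the resulting points of $\hat D$ jumps as well, and identify all other points of $\hat D$ with their preimages.

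\begin{fact}\label{pieces}
Let $D,D'$ be pieces.
\begin{parts}
\item $\hat D$ is a line. Images and preimages under $\pi$ preserve being closed, $F_\sigma$, Borel, meager or comeager.
\item The portions of $D$ are the preimages of the intervals of $\hat D$. Every relatively open subset of $D$ is, up to a countable set, a countable disjoint union of portions.
\item Let $h\colon\hat D\to\hat D'$ be an isomorphism and $S\subseteq\hat D$ be closed. Suppose that $z\in S$ is a jump if and only if $h(z)$ is. Then $h|_S$ lifts to an increasing homeomorphism $\pi^{-1}(S)\to\pi^{-1}(h(S))$.
\end{parts}
\end{fact}
\begin{proof}
The order $\hat D$ is dense, complete and separable and has no endpoints. The map $\pi$ is continuous and proper, and it restricts to a homeomorphism between cocountable sets. This gives (a). Both kinds of sets in (b) are the nonempty convex subsets of $D$ without endpoints, and an open subset of a line is a countable disjoint union of intervals. In (c), corresponding fibers have equal sizes, and Fact~\ref{gaps} applies in the convex hulls of $D$ and $D'$.
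\end{proof}

Put $\hat I=I\amalg(I\times I)$. A labeling $P$ and a box $L$ on $D$ induce a labeling $\hat P$ and a box $\hat L$ on $\hat D$ with labels in $\hat I$. At a jump $(a,b)$ their values are $(P(a),P(b))$ and $L(a)\times L(b)$. Elsewhere they agree with $P$ and $L$.

\subsection{Logic}
Monadic formulas have variables for points and sets, and atomic formulas $x\le y$ and $x\in X$. We write $\mc B\models\varphi$ for truth in $(\R,\le)$ with set variables ranging over $\mc B$. In particular, $F_\sigma\models\varphi$ refers to quantification over $F_\sigma$ sets.

\begin{fact}[{\cite[Theorem 2.9]{Rab69}}]\label{rabin}
The set of sentences $\varphi$ with $F_\sigma\models\varphi$ is decidable.
\end{fact}

Fix $q,r\in\N$. For an interval $U$ and an $r$-tuple $F$ of $F_\sigma$ sets, the \textbf{type} $\tp(U,F)$ is the set of formulas of quantifier rank at most $q$ that the restriction of $F$ satisfies in $(U,\le)$, with quantification over $F_\sigma$ subsets of $U$. As usual, the types can be coded by elements of a finite set $\Theta$ that is computable from $q$ and $r$. We need only the simplest case of Shelah's composition method.

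\begin{lemma}\label{comp}
Let $C$ be closed in an interval $U$ and let $g\colon C\to C$ be an increasing bijection. Let $F,F'$ be tuples of $F_\sigma$ sets with $F'(g(x))=F(x)$ for all $x\in C$ and $\tp(V^g,F')=\tp(V,F)$ for all gaps $V$ of $C$. Then $\tp(U,F')=\tp(U,F)$.
\end{lemma}
\begin{proof}
In the Ehrenfeucht--Fra\"iss\'e game with $q$ rounds, the second player copies moves on $C$ by $g$ or $g^{-1}$ and plays to win separately on each pair $V,V^g$. Her answers are legal, because a set is $F_\sigma$ if and only if its traces on $C$ and on the countably many gaps are. She preserves membership within each part, and she preserves the order by Fact~\ref{gaps}.
\end{proof}

\section{Constructing closed sets and isomorphisms}\label{seccon}
\subsection{Closed sets}
The first construction is a form of Solecki's covering theorem \cite{Sol94}. We include the proof.

\begin{lemma}\label{cover}
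Let $\mc J$ be a $\sigma$-ideal on $\R$ and let $A\notin\mc J$ be analytic. Then there is a nonempty closed set $K$ such that $A$ is comeager in $K$ and no nonempty relatively open subset of $K$ belongs to $\mc J$.
\end{lemma}
\begin{proof}
Let $p\colon Y\to A$ be a continuous surjection from a complete separable metric space. Remove from $Y$ all open sets with image in $\mc J$. Then $Y$ is still nonempty and complete, and $p(W)\notin\mc J$ for all nonempty open $W\subseteq Y$. Thus no nonempty relatively open subset of $K_W=\overline{p(W)}$ belongs to $\mc J$. If $A$ is nonmeager in some $K_W$, then it is comeager in a nonempty relatively open subset, whose closure serves as $K$. Otherwise each $p(W)$ is meager in $K_W$. So each $K_W$ has a closed, relatively nowhere dense subset outside $\mc J$.

For $s\in\N^{<\omega}$ we construct intervals $V_s$ and nonempty open sets $W_s\subseteq p^{-1}(V_s)$, starting with $\R$ and $Y$. Given $V_s$ and $W_s$, choose a closed set $N_s\notin\mc J$ that is a nowhere dense subset of $K_{W_s}$. Let $B_0,B_1,\dots$ list the rational intervals meeting $N_s$. Choose successively intervals $V_{sn}\subseteq B_n\cap V_s$ that meet $p(W_s)$ and whose closures are disjoint from $N_s$ and from each other. This is possible because the open set $B_n\setminus\bigcup_{i<n}\overline{V_{si}}$ meets $N_s$, hence $K_{W_s}\setminus N_s$, hence $p(W_s)\setminus N_s$. Then choose $W_{sn}$ with closure in $W_s\cap p^{-1}(V_{sn})$. We make the diameters of $V_{sn}$ and $W_{sn}$ less than $2^{-|s|}$.

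Let $G=\bigcap_m\bigcup_{|s|=m}V_s$ and $K=\overline G$. Along any branch of $\N^{<\omega}$, the $W_s$ shrink to a point $y$ and the $V_s$ shrink to $p(y)$. Every point of $G$ arises in this way, since the $V_s$ of each level are disjoint. Hence $G\subseteq A$, and every $V_s$ meets $G$. As $G$ is $G_\delta$, the set $A$ is comeager in $K$. Every rational interval meeting $N_s$ includes some $V_{sn}$, so $N_s\subseteq K$. Finally, every open set meeting $G$ includes some $\overline{V_s}$, and thus $N_s\notin\mc J$.
\end{proof}

\subsection{Isomorphisms}
Let $X,Y$ be lines and $R\subseteq X\times Y$. A set $E\subseteq X$ \textbf{moves into} an interval $V\subseteq Y$ if $R$ includes the graph of a continuous increasing map $E\to V$. It is \textbf{movable} if it is compact and nowhere dense and moves into every interval. For subsets of $Y$ we use the same words, with $R^{-1}$ in place of $R$.

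\begin{lemma}\label{baf}
Let $A\subseteq X$ and $B\subseteq Y$ be countable unions of movable sets with $(X\setminus A)\times(Y\setminus B)\subseteq R$. Then $R$ includes the graph of an isomorphism $X\to Y$.
\end{lemma}
\begin{proof}
As $A$ and $B$ are meager, all singletons in $X\setminus A$ and in $Y\setminus B$ are movable. So we may assume that $A$ and $B$ are dense. Call $f\subseteq R$ a \textbf{match} if it is an increasing bijection between closed nowhere dense sets.

We extend a given match $f$ so that its domain includes a given movable set $E\subseteq X$. Cut each gap $U$ of the domain into consecutive intervals $U_i$ for $i\in\Z$, using cut points outside $E$. Cut $U^f$ into consecutive intervals $V_i$ for $i\in\Z$, and move the compact set $E\cap U_i$ into $V_i$. Doing so for all $U$ and $i$ yields an increasing extension of $f$ by Fact~\ref{gaps}. In each gap, the part added to the range is a locally finite union of compact nowhere dense sets. Thus the extension is a match. By symmetry, we can also extend the range.

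Start with the empty match and treat in turn all the sets that make up $A$ and $B$. The union of the resulting matches is an increasing bijection between supersets of $A$ and $B$. By density it extends to an isomorphism $X\to Y$. All pairs added in this last step lie in $(X\setminus A)\times(Y\setminus B)$.
\end{proof}

\section{Shapes}\label{secshape}
\begin{definition}\label{shape}
A \textbf{$0$-shape} over $I$ is a label $c\in I$. An \textbf{$(n+1)$-shape} over $I$ is a triple $(c,H,T)$, where $c\in I$ and $H\subseteq I$, and $T$ is a set of $n$-shapes over $\hat I$. In both cases $c$ is the \textbf{generic label}.

A labeling $P\colon X\to I$ of a line \textbf{has} the $0$-shape $c$ if condition (i) below holds. It has the $(n+1)$-shape $(c,H,T)$ if (i)--(iv) hold. Here a piece $D$ is said to have a shape if the labeling $\hat P$ of $\hat D$ has it.
\begin{enumerate}[label=(\roman*)]
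\item $P^{-1}(c)$ is comeager.
\item $P(U)=H$ for every interval $U$.
\item For every $s\in T$, every interval includes a piece of shape $s$.
\item There is a countable family of pieces with shapes in $T$ such that all but countably many $x\in X$ lie in a member of the family with generic label $P(x)$.
\end{enumerate}
\end{definition}
The generic label of a piece $D$ is the unique label whose fiber under $P$ is comeager in $D$. There are finitely many $n$-shapes over $I$. By induction on $n$ and Fact~\ref{pieces}(b), a shape of a labeling is inherited by its restrictions to intervals, and a shape of a piece is inherited by its portions. We use this without further mention.

\subsection{Finding shapes}
\begin{lemma}\label{exist}
For every $n$, every Borel labeling $P$ of a line has an $n$-shape on some interval.
\end{lemma}
\begin{proof}
By Fact~\ref{dst}(b), some label $c$ is comeager in some interval $U$. This settles $n=0$. For the step from $n$ to $n+1$, let $H=P(U)$ and let $T$ be the set of $n$-shapes of pieces inside $U$. These finite sets can only decrease when $U$ shrinks, so we may assume that they are the same for all subintervals. Then (i)--(iii) hold on $U$.

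For (iv), fix a label $a$. Let $\mc J$ be the $\sigma$-ideal on $U$ generated by the singletons and by the pieces that have an $n$-shape with generic label $a$. We must show that $A=U\cap P^{-1}(a)$ belongs to $\mc J$. If not, let $K$ be given by Lemma~\ref{cover}, applied in the line $U$. Then $K$ has no isolated points. By the induction hypothesis, applied to $\hat P$ on a portion of $K$, some portion $D$ of $K$ has an $n$-shape. Its generic label is $a$, since $A$ is comeager in $K$. Thus $D\in\mc J$, although $D$ is relatively open in $K$.
\end{proof}

\subsection{Enclosing shapes in boxes}
\begin{lemma}\label{enclose}
There is a computable function $m(n,I)$ with the following property. Every labeling $P\colon X\to I$ that has an $n$-shape $t$ lies in a box of complexity at most $m(n,I)$ all of whose members have shape $t$.
\end{lemma}
\begin{proof}
Let $c$ be the generic label and $G\subseteq P^{-1}(c)$ be a dense $G_\delta$ set. For $n=0$, take the box that is $\{c\}$ on $G$ and $I$ elsewhere. It has complexity $1$.

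Now let $t=(c,H,T)$ be an $(n+1)$-shape. For $s\in T$, list as $D_0,D_1,\dots$ the pieces of shape $s$ from the family in (iv), together with one such piece inside each interval of a countable base. Replace each $D_j$ by disjoint portions that exhaust $D_j\setminus\bigcup_{i<j}\overline{D_i}$ up to a countable set. We obtain a countable disjoint family $\mc D_s$ of pieces of shape $s$, and only countably many points have been lost. Hence every interval includes a portion of a member of $\mc D_s$, and $\bigcup_s\mc D_s$ still witnesses (iv). For $D\in\mc D_s$, let $M_{s,D}$ be the box on $\hat D$ that the induction hypothesis provides for $\hat P$ and $s$.

Choose a countable set $Z$ that contains the exceptional points in (iv), the ends of all jumps of members of the $\mc D_s$, and a dense set of points of each label in $H$. For $x\in Z$, put $M(x)=\{P(x)\}$. For $x\notin Z$, let $M(x)$ consist of the labels $i\in H$ such that
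\begin{enumerate}[label=(\arabic*)]
\item $i=c$ or $x\notin G$;
\item $x\in\bigcup\mc D_s$ for some $s\in T$ with generic label $i$;
\item $i\in M_{s,D}(x)$ whenever $s\in T$ and $x\in D\in\mc D_s$.
\end{enumerate}
Then $P\in M$. Every $Q\in M$ satisfies (i) by (1), and (ii) by the choice of $Z$. For $D\in\mc D_s$ we have $\hat Q\in M_{s,D}$, by (3) and because $Q=P$ on $Z$. So $D$ has shape $s$ for $Q$ as well. This gives (iii), and together with (2) it gives (iv).

For fixed $i$, conditions (1) and (2) define an $F_\sigma$ set. For fixed $i$ and $s$, condition (3) defines, up to points of $Z$, a set of complexity at most $m(n,\hat I)+1$ by Fact~\ref{compl}(c). By Fact~\ref{compl}(a) and (b), we may take $m(n+1,I)=(m(n,\hat I)+1)^N+1$, where $N$ is the number of $n$-shapes over $\hat I$.
\end{proof}

\subsection{Moving boxes}
A \textbf{filtration} of length $k$ of a box $L$ on a closed set $K$ consists of $F_\sigma$ sets $S_0\subseteq\dots\subseteq S_k=K$ and sets of labels $J_1,\dots,J_k$ such that $S_0$ is countable and $L(x)=J_j$ for all $x\in S_j\setminus S_{j-1}$.

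\begin{proposition}\label{transfer}
Let $P\colon X\to I$ and $Q\colon Y\to I$ be labelings of lines with the same $n$-shape $(c,H,T)$. Let $L$ be a box with $P\in L$. Suppose that $L$ has a filtration of length $k$ on a closed set $K\subseteq X$, where $1\le k\le n$ and $c\in J_k$. Then there is an isomorphism $f\colon X\to Y$ with $Q(f(x))\in L(x)$ for all $x\in K$.
\end{proposition}
\begin{proof}
We use induction on $n$, and apply Lemma~\ref{baf} to
\[R=\{(x,y)\mid x\notin K\text{ or }Q(y)\in L(x)\}.\]
By (ii) and $P\in L$, all singletons in $X$ and in $Y$ are movable. The induction hypothesis enters through the first claim, which is vacuous for $n=1$.

\begin{claim}\label{clpiece}
Let $1\le j<k$. Let $D\subseteq X$ and $D'\subseteq Y$ be pieces with a common shape in $T$ whose generic label lies in $J_j$. Let $E\subseteq D\cap S_j$ be closed in $D$. Then $R$ includes the graph of an increasing homeomorphism from $E$ onto a subset of $D'$. If $E=D$, this subset is $D'$.
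\end{claim}
\begin{proof}
We have $\hat P\in\hat L$ on $\hat D$. Adding the jumps in $\pi(E)$ to the sets $\pi(E\cap S_i)$ for $i\le j$ gives a filtration of $\hat L$ on $\pi(E)$, with the same sets $J_1,\dots,J_j$. As $j\le n-1$, the induction hypothesis yields an isomorphism $h\colon\hat D\to\hat D'$ with $\hat Q(h(z))\in\hat L(z)$ for $z\in\pi(E)$. Since pairs of labels occur exactly at jumps, such a $z$ is a jump if and only if $h(z)$ is. Lift $h$ by Fact~\ref{pieces}(c) and restrict to $E$.
\end{proof}

\begin{claim}\label{clforth}
The set $A_0=\{x\in K\mid c\notin L(x)\}$ is covered by countably many movable sets.
\end{claim}
\begin{proof}
The set $A_0$ misses $P^{-1}(c)$, so it is meager. It is included in $S_{k-1}$, as $c\in J_k$. By (iv), all but countably many $x\in A_0$ lie in one of countably many sets $D\cap S_j$, where $1\le j<k$ and $D$ has a shape in $T$ with generic label $P(x)\in J_j$. Hence $A_0$ is covered by countably many singletons and compact nowhere dense subsets of such sets $D\cap S_j$. These subsets are movable by (iii) for $Q$ and Claim~\ref{clpiece}.
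\end{proof}

\begin{claim}\label{clback}
Every compact nowhere dense set $E\subseteq Y$ is movable.
\end{claim}
\begin{proof}
Let $U\subseteq X$ be an interval. If $U\nsubseteq K$, then $E$ moves into any interval in $U\setminus K$. Otherwise let $j\ge1$ be least such that $S_j\cap U$ is nonmeager, and shrink $U$ so that $U\subseteq S_j$. We apply Lemma~\ref{baf} to the lines $U$ and $Y$ and the relation
\[R'=\{(x,y)\in U\times Y\mid y\notin E\text{ or }(x,y)\in R\}.\]
This relation contains all pairs with $x\notin S_{j-1}$ and $y\notin B_0$, where $B_0=\{y\in E\mid Q(y)\notin J_j\}$. The meager $F_\sigma$ set $S_{j-1}\cap U$ is a countable union of compact nowhere dense sets. These are movable for $R'$, since we can map them outside $E$.

By (iv) for $Q$, the set $B_0$ is covered by countably many singletons and compact subsets of sets $E\cap D'$, where $D'$ is a piece with a shape $s\in T$ whose generic label $a$ is not in $J_j$. We move such a subset into a given interval $U'\subseteq U$. By (iii), there is a piece $D\subseteq U'$ of shape $s$. Let $i\le j$ be least such that $S_i$ is nonmeager in $D$. Passing to a portion, we may assume $D\subseteq S_i$. Then $i\ge1$, and $S_i\setminus S_{i-1}$ is comeager in $D$, so it contains a point with label $a$. Thus $a\in J_i$, and therefore $i<j$. Claim~\ref{clpiece} gives a homeomorphism $D\to D'$, and its inverse moves the subset into $U'$.

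So $R'$ includes the graph of an isomorphism $U\to Y$. Its inverse moves $E$ into $U$ with respect to $R$.
\end{proof}

Let $A\supseteq A_0$ be the countable union of movable sets given by Claim~\ref{clforth}. By (i) and Claim~\ref{clback}, there is a countable union $B$ of movable sets with $Q=c$ outside $B$. Then $(X\setminus A)\times(Y\setminus B)\subseteq R$, and Lemma~\ref{baf} provides $f$.
\end{proof}

\section{Tests}\label{sectest}
\begin{definition}
A \textbf{test} over $I$ is a pair $\mc T=(\psi,\lambda)$ of a monadic formula $\psi(F_1,\dots,F_r)$ and a map $\lambda\colon\{0,1\}^r\to2^I$. An $r$-tuple $F$ of $F_\sigma$ sets \textbf{admits} a labeling $P$ if $P\in\lambda\circ F$. The test \textbf{accepts} $P\colon\R\to I$ if $P$ is admitted by some $F$ with $F_\sigma\models\psi(F)$. Otherwise it \textbf{rejects} $P$.
\end{definition}

Tests can be complemented in the following sense.

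\begin{proposition}\label{neg}
From a test $\mc T$ over $I$ one can compute a test $\mc T'$ over $I$ such that
\begin{parts}
\item no labeling is accepted by both $\mc T$ and $\mc T'$;
\item every Borel labeling is accepted by $\mc T$ or $\mc T'$;
\item every labeling with fibers in a determined algebra is accepted by $\mc T$ or $\mc T'$.
\end{parts}
\end{proposition}

Before proving this, we derive the main result from it.

\begin{proof}[Proof of Theorem~\ref{main}]
Coding points by singletons, we may assume that formulas have only set variables and atomic formulas $X\subseteq Y$ and $X<Y$. The latter says that $X=\{x\}$ and $Y=\{y\}$ with $x<y$. By recursion on $\varphi(X_1,\dots,X_\ell)$, we compute a test over $\{0,1\}^\ell$ such that, for all admissible $\mc B$ and all $X\in\mc B^\ell$, the test accepts $X$ if and only if $\mc B\models\varphi(X)$.

Inclusion is a pointwise condition and is tested with $r=0$. For $X_i<X_j$, let $\psi$ be $F_1<F_2$ and let $\lambda$ require $X_i=F_1$ and $X_j=F_2$. For a conjunction, use disjoint lists of variables $F$, conjoin the formulas $\psi$, and intersect the values of the maps $\lambda$. For a negation, use Proposition~\ref{neg}.

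For $\exists Y\varphi(X,Y)$, take the test $(\psi,\lambda)$ for $\varphi$ and replace each $\lambda(v)$ by its projection to $\{0,1\}^\ell$. If $F$ admits some $(X,Y)$ in the old test, then it admits $X$ in the new one. Conversely, if $F$ admits $X$ in the new test, then it admits $(X,Y)$ in the old one for
\[Y=\{x\mid(X(x),1)\in\lambda(F(x))\}.\]
This set is a Boolean combination of the $X_i$ and $F_j$, so it belongs to $\mc B$.

As the test does not depend on the algebra, (b) follows. A sentence with test $(\psi,\lambda)$ holds in $\mc B$ if and only if $F_\sigma\models\exists F\,(\psi(F)\land\forall x\;\lambda(F(x))\ne\emptyset)$. So (a) follows from Fact~\ref{rabin}.
\end{proof}

\subsection{Borel labelings}
\begin{lemma}\label{global}
From a test $(\psi,\lambda)$ one can compute $m$ such that every rejected Borel labeling $P$ lies in a box of complexity at most $m$ all of whose members are rejected.
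\end{lemma}
\begin{proof}
We use types of $r$-tuples, with $q$ the quantifier rank of $\psi$. For a labeling $Q$ of an interval $U$, let $\Sigma(U,Q)\subseteq\Theta$ be the set of types $\tp(U,F)$ of tuples $F$ that admit $Q$ on $U$. Put
\[I^*=I\amalg(I\times2^\Theta\times I),\qquad n=2^r+1,\qquad m=m(n,I^*)+1.\]
Call an interval $U$ \textbf{good} if $P|_U$ lies in a box $M$ on $U$ of complexity at most $m$ such that $\Sigma(U,Q)\subseteq\Sigma(U,P)$ for all $Q\in M$. Since types decide $\psi$, it suffices to show that $\R$ is good.

\begin{claim}\label{clglue}
An interval $U$ is good if it has a countable closed subset $C$ all of whose gaps are good.
\end{claim}
\begin{proof}
Use the given boxes on the gaps and put $M(x)=\{P(x)\}$ on $C$. The complexity is at most $m$ by Fact~\ref{compl}(c). Suppose that $F$ admits some $Q\in M$. On each gap, replace $F$ by a tuple of the same type that admits $P$. The resulting tuple of $F_\sigma$ sets admits $P$ on $U$, and it has the type of $F$ by Lemma~\ref{comp} with $g$ the identity.
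\end{proof}

For a piece $D$, define a Borel labeling $P^*\colon\hat D\to I^*$ as follows. At a jump $(a,b)$ with gap $V$ its value is $(P(a),\Sigma(V,P),P(b))$, and elsewhere it agrees with $P$.

\begin{claim}\label{clgood}
Let $D$ be a piece with convex hull $U$. If all gaps of $D$ in $U$ are good and $P^*$ has an $n$-shape, then $U$ is good.
\end{claim}
\begin{proof}
Let $M^*$ be the box for $P^*$ from Lemma~\ref{enclose}. Define $M$ by using the given boxes on the gaps, $\{P(x)\}$ at the ends of jumps, and $M^*(x)\cap I$ at the other points of $D$. Then $P|_U\in M$, and the complexity is at most $m$ by Fact~\ref{compl}(b) and (c).

Suppose that $F$ admits some $Q\in M$, and put $L=\lambda\circ F$. Let $Q^*\colon\hat D\to I^*$ agree with $P^*$ at jumps and with $Q$ elsewhere. Then $Q^*\in M^*$, so $Q^*$ has the shape of $P^*$. Let $L^*$ be the box on $\hat D$ whose value at a jump $(a,b)$ with gap $V$ is
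\[L(a)\times\{\Sigma\subseteq\Theta\mid\tp(V,F)\in\Sigma\}\times L(b),\]
and which agrees with $L$ elsewhere. We have $Q^*\in L^*$, because $Q=P$ at $a$ and $b$ and $\tp(V,F)\in\Sigma(V,Q)\subseteq\Sigma(V,P)$.

List $\{0,1\}^r$ as $v_1,\dots,v_{n-1}$ so that the number of ones never increases. Each initial segment of this list is closed upwards, so the set of $x$ with $F(x)\in\{v_1,\dots,v_j\}$ is $F_\sigma$. Let $S_j\subseteq\hat D$ consist of all jumps and the other points of this set, and put $J_j=\lambda(v_j)$. With $S_n=\hat D$ and $J_n=I^*$, we obtain a filtration of $L^*$ of length $n$.

Proposition~\ref{transfer}, applied to $Q^*$ and $P^*$, yields an automorphism $h$ of $\hat D$ with $P^*(h(z))\in L^*(z)$ for all $z$. Thus $h$ preserves jumps and non-jumps, and lifts to an increasing bijection $g\colon D\to D$. It satisfies $P(g(x))\in L(x)$ for $x\in D$, and $\tp(V,F)\in\Sigma(V^g,P)$ for all gaps $V$. Define $F'$ on $D$ by $F'(g(x))=F(x)$. On each $V^g$, let $F'$ be a tuple of type $\tp(V,F)$ that admits $P$. Then $F'$ consists of $F_\sigma$ sets and admits $P$ on $U$. By Lemma~\ref{comp}, $\tp(U,F)=\tp(U,F')\in\Sigma(U,P)$.
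\end{proof}

Let $O$ be the union of the intervals all of whose subintervals are good, and let $C=\R\setminus O$. By compactness, every interval in $O$ can be cut at a closed discrete set of points into good intervals, so it is good by Claim~\ref{clglue}. By the same claim, every interval that contains just one point of $C$ is good. Hence $C$ has no isolated points.

Suppose that $C\ne\emptyset$. By Lemma~\ref{exist}, $C$ has a portion $D$ for which $P^*$ has an $n$-shape. By Claim~\ref{clgood}, the convex hull of every portion of $D$ is good. Let $V$ be a subinterval of the convex hull of $D$. Either $V\subseteq O$, or $V$ consists of the convex hull of a portion of $D$, at most two further points, and at most two intervals in $O$. In both cases $V$ is good. This shows $D\subseteq O$, a contradiction. So $O=\R$, and $\R$ is good.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{neg}(a) and (b)]
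Let $m$ be given by Lemma~\ref{global} for $\mc T=(\psi,\lambda)$. A box of complexity at most $m$ can be written as $\lambda'\circ F'$, where $F'$ is a tuple of $2m\cdot\#I$ many $F_\sigma$ sets and $\lambda'$ depends only on $m$ and $I$. Let $\mc T'=(\psi',\lambda')$, where $\psi'(F')$ is
\[\forall F\,\bigl(\psi(F)\Rightarrow\exists x\;\lambda(F(x))\cap\lambda'(F'(x))=\emptyset\bigr).\]
Two boxes have a common member if and only if their values intersect at every point. So $F_\sigma\models\psi'(F')$ means exactly that $\mc T$ rejects all members of $\lambda'\circ F'$. This gives (a), and (b) follows from Lemma~\ref{global}.
\end{proof}

\subsection{Determined labelings}\label{secdet}
We recall how Rabin interprets the $F_\sigma$ theory in S2S. Let $\beta\colon2^\N\to[-\infty,\infty]$ be binary evaluation followed by an increasing bijection $[0,1]\to[-\infty,\infty]$. For a sequence in $\{0,1\}^r$, define its \textbf{outcome} $w\in\{0,1\}^r$ by $w_j=1$ if and only if only finitely many terms have $j$-th entry $1$. A map $Z\colon2^{<\omega}\to\{0,1\}^r$ \textbf{codes} a tuple $F$ of subsets of $\R$ if its outcome along every branch $\xi$ is $F(\beta(\xi))$. A tuple has a code if and only if it consists of $F_\sigma$ sets. Since branches are sets of nodes, the statement ``$Z$ codes a tuple $F$ with $F_\sigma\models\psi(F)$'' is expressible in S2S.

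A \textbf{tree automaton} has finitely many states, an initial state, transitions $(p,v,p_0,p_1)$ with $v\in\{0,1\}^r$, and a family of accepting sets of states. A run on $Z$ assigns states to nodes, with the initial state at the root. At every node, the state, the value of $Z$, and the states of the two children must form a transition. A sequence of states is \textbf{accepting} if the set of states occurring infinitely often is accepting.

\begin{fact}[\cite{Rab69}; see also \cite{Tho97}]\label{automata}
For every S2S-definable set of maps $Z$ there is a tree automaton such that $Z$ belongs to the set if and only if some run on $Z$ is accepting along all branches.
\end{fact}

\begin{lemma}\label{strategy}
Suppose that a test rejects a labeling $P$ with fibers in a determined algebra. Then there are analytic sets $A_i\subseteq\R\setminus P^{-1}(i)$ for $i\in I$ such that the test rejects every labeling $Q$ with $A_i\cap Q^{-1}(i)=\emptyset$ for all $i$.
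\end{lemma}
\begin{proof}
Let $(\psi,\lambda)$ be the test, and take an automaton for the codes of the tuples satisfying $\psi$. Adding a rejecting sink, we may assume that every state has a transition. For a labeling $Q$, consider the following game, which starts in the initial state. In each round, the first player chooses a transition $(p,v,p_0,p_1)$ from the current state $p$. The second player then chooses a bit $d$, and $p_d$ becomes the current state. The bits form a branch $\xi$, and the vectors $v$ have an outcome $w$. Put $x=\beta(\xi)$. The first player wins if the sequence of states is accepting and either $x=\pm\infty$ or $Q(x)\in\lambda(w)$.

A strategy of the first player amounts to a map $Z$ together with a run on it. It is winning if and only if the run is accepting along all branches and the tuple coded by $Z$ admits $Q$. So the first player has a winning strategy if and only if the test accepts $Q$.

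For $Q=P$, the payoff set is a Boolean combination of $F_\sigma$ sets and of preimages of the fibers of $P$ under the continuous map that sends a play to $x$. Hence the second player has a winning strategy. Let $A_i$ be the set of reals $x$ arising from plays that follow this strategy, have an accepting sequence of states, and satisfy $i\in\lambda(w)$. Such plays form a Borel set, so $A_i$ is analytic. The strategy wins the game for a labeling $Q$ exactly if $A_i\cap Q^{-1}(i)=\emptyset$ for all $i$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{neg}(c)]
Suppose that $\mc T$ and $\mc T'$ both reject such a labeling $P$. Let $A_i$ and $A_i'$ be the sets that Lemma~\ref{strategy} provides for the two tests. Each $A_i\cup A_i'$ misses $P^{-1}(i)$, so $\bigcap_i(A_i\cup A_i')=\emptyset$. By Fact~\ref{dst}(c), there are Borel sets $B_i\supseteq A_i\cup A_i'$ with empty intersection. Order $I$, and let $Q(x)$ be the first $i$ with $x\notin B_i$. Then $Q$ is a Borel labeling that both tests reject, contradicting (b).
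\end{proof}

\end{document}
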